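\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calB}{\mathcal B}
\newcommand{\calP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}
\begin{center}
{\LARGE\bf Indefinite Sturm-Liouville operators\\[2mm] similar to normal operators}
\end{center}
\begin{center}
Claude\\
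Autonomous unpublished manuscript
\end{center}

\vspace{.3cm}\hrule\vspace{.4cm}
\noindent{\bf Abstract}

\vspace{.3cm}\noindent
Let $A$ be a Sturm-Liouville operator whose weight changes sign once. We impose no sign condition on the potential, so $A$ may have infinitely many non-real eigenvalues accumulating at real spectrum of any type. We prove that $A$ is similar to a normal operator if and only if its two Weyl functions satisfy a scalar Muckenhoupt condition and its non-real eigenvalues satisfy a weighted Carleson condition. A bounded subset of the upper halfplane is the spectrum there of such an operator precisely when it is an interpolating sequence. We also show that linear resolvent growth does not imply similarity, even when the spectrum is real.
\vspace{.4cm}\hrule

\section*{Introduction}
Our subject is the operator $A$ generated by the expression
$$
\mathfrak a(f):=\frac1w\Big(\!-(pf')'+qf\Big)
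$$
on a bounded or unbounded interval $(\ell_-,\ell_+)$ containing zero. The functions $w$, $q$, $p^{-1}$ are real and locally integrable, and $p(x)>0$, $xw(x)>0$ almost everywhere.

Let $J$ be multiplication by $\sgn x$. Then $T=JA$ is self-adjoint in $L^2_{|w|}(\ell_-,\ell_+)$, whereas $A$ is self-adjoint only for the indefinite inner product $[\cdot,\cdot]=(J\cdot,\cdot)$. The basic question is whether $A$ nevertheless has an unconditional spectral decomposition, that is, whether $VAV^{-1}$ is normal for some bounded and boundedly invertible $V$. For discrete spectrum this asks for a Riesz basis of eigenfunctions.

Most of the literature assumes $T\ge0$. Then the spectrum is real and only the points $0$ and $\infty$ can cause trouble, see \cite{cl,cn,kk,kkm}. For even $|w|$, $p$, $q$, Kostenko \cite{ko} showed that similarity is then equivalent to linear growth of the resolvent. Criteria without evenness are in \cite{cdt}. Far less is known when $T$ has infinite negative spectrum. Non-real eigenvalues can accumulate at the real axis \cite{bkt,ls}, and the theory of definitizable operators need not apply. For periodic coefficients Philipp \cite{ph} used Floquet theory to describe the non-real spectrum and the finite spectral singularities. For $\sgn(x)(-d^2/dx^2+q)$, Karabash and Malamud \cite{km} linked similarity to a self-adjoint operator with two-weight estimates for the Hilbert transform. They obtained necessary conditions of Muckenhoupt type and a separate sufficient condition, and they settled the case of finite-zone potentials.

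Here we solve the problem for all coefficients as above. Let $m_\pm$ be the Weyl functions of the two sides of the origin, $M=m_+-m_-$ and $h=\Im(m_++m_-)$. The non-real eigenvalues of $A$ are the zeros of $M$. Our main result, Theorem \ref{t:main}, states that $A$ is similar to a normal operator exactly when two conditions hold. The first is a Poisson $A_2$ condition for the pair $h$, $h/|M|^2$, with the poles of the second function cut off. The second is Carleson's condition on the zeros of $M$, weighted with $h$. Thus the answer has the same shape as Pavlov's theorem on bases of exponentials \cite{hnp}, although continuous spectrum of any kind is allowed. Weights with several turning points, in particular the periodic weights of \cite{ph}, are not treated.

For a general pair of measures the Poisson $A_2$ condition does not imply the two-weight estimate \cite{naz}, and testing conditions have to be added \cite{lssu,la}. We show that none are needed here. We run a Brownian motion in the upper halfplane and cut its path into steps of three kinds. During a step either $M$ is close to a zero, or $|\Im M|$ is comparable to $h$, or $M$ stays in a narrow sector around the real axis. In the second case we use a pointwise form of the identity behind rank one perturbation theory \cite{cla}, and in the third the argument of Helson and Szeg\H o \cite{hs}. Stopping when an average such as $\Im M/h$ becomes small is a device from the proofs of $T(b)$ theorems \cite{ch}. The Muckenhoupt and Carleson conditions make the number of steps small for both weights at once.

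Section \ref{s:pre} collects the facts on $A$ and its Weyl functions. Section \ref{s:main} states the main theorem and reduces it to a weighted estimate, which is proved in Section \ref{s:est}. Section \ref{s:ex} determines the bounded non-real spectra that occur and gives the example with linear resolvent growth.

\section{Preliminaries on the Weyl functions}\label{s:pre}
We write $\C^+$ for the open upper halfplane, $y=\Im z$, and $\dot M$ for the complex derivative of $M$. The notation $X\lesssim Y$ means $X\le CY$ with $C$ independent of the points, discs, stopping times and vectors involved. If also $Y\lesssim X$, we write $X\asymp Y$.

Let $T$ be a self-adjoint realization of $|w|^{-1}(-(pf')'+qf)$ in $\calH:=L^2_{|w|}(\ell_-,\ell_+)$ with separated boundary conditions (none at a limit point endpoint), and let $A:=JT$. Replacing the continuity of $f$ and $pf'$ at zero by $f(0\pm)=0$ gives an operator $A_0$ which is self-adjoint in $\calH$. The resolvents of $A$ and $A_0$ are denoted by $R(z)$ and $R_0(z)$.

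For non-real $z$ let $\psi(z)\in\calH$ solve $\mathfrak a(\psi)=z\psi$ on each side of the origin, satisfy the boundary conditions at $\ell_\pm$, and have the value $1$ at $0\pm$. Put
$$
m_\pm(z):=(p\psi(z)')(0\pm),\quad M:=m_+-m_-,\quad N:=m_++m_-,\quad h:=\Im N .
$$
By Green's formula, $\Im m_\pm(z)$ is $y$ times the integral of $|\psi(z)|^2|w|$ over the corresponding side. So $m_\pm$ are Nevanlinna functions, and by the Schwarz-Pick lemma we have on $\C^+$
\begin{equation}\label{e:basic}
\|\psi(z)\|^2=h/y,\qquad|\Im M|\le h,\qquad|\dot M|\le h/y .
\end{equation}
With $f\in\calH$ we associate the holomorphic function $F(z):=[f,\psi(\ol z)]=\int f\psi(z)w$.

\begin{lem}\label{l:res}
A non-real zero of $M$ is an eigenvalue of $A$. Every other non-real $z$ belongs to $\rho(A)$, and
\begin{equation}\label{e:res}
R(z)f=R_0(z)f-\frac{F(z)}{M(z)}\,\psi(z).
\end{equation}
For real-valued $f$ and $z\in\C^+$,
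\begin{equation}\label{e:F}
\frac{|F(z)|^2}{h(z)}\le\frac{\|f\|^2}y,\qquad\frac{(\Im F(z))^2}{h(z)}\le\Im(R_0(z)Jf,Jf)\le\frac{\|f\|^2}y .
\end{equation}
\end{lem}
\begin{proof}
At zero the quasi-derivative of $\psi(z)$ jumps by $M(z)$. Integration by parts shows that the quasi-derivative of $R_0(z)f$ jumps by $F(z)$. This gives the first two assertions. From $\psi(\ol z)-\psi(z)=(\ol z-z)R_0(\ol z)\psi(z)$ we get $\Im F(z)=y(R_0(z)Jf,\psi(z))$ for real $f$. Now \eqref{e:F} follows from \eqref{e:basic} and $y\|R_0(z)g\|^2=\Im(R_0(z)g,g)$.
\end{proof}

If $M$ vanished identically, $A$ would have uncountably many eigenvalues and could not be similar to a normal operator. We therefore assume $M\not\equiv0$ and let $\Lambda$ be the set of zeros of $M$ in $\C^+$. For $z,\la\in\C^+$ define
$$
\delta(z):=\min\Big\{1,\frac{\dist(z,\Lambda)}y\Big\},\qquad\omega:=\frac{h\,\delta^2}{|M|^2},\qquad v_\la(z):=\frac{y\,\Im\la}{|z-\ol\la|^2},
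$$
with $\delta=1$ if $\Lambda$ is empty. The function $v_\la$ is superharmonic, since $\Delta v_\la=-4(\Im\la)^2|z-\ol\la|^{-4}$. The Green function $\log|(z-\ol\la)/(z-\la)|$ of $\C^+$ is at least $2v_\la(z)$. We also use
$$
\beta:=\Im M/h\in[-1,1].
$$

\begin{lem}\label{l:local}
Assume $h\omega\le C_0$ on $\C^+\setminus\Lambda$, where $C_0\ge1$. Then there is $r\in(0,1/20]$ such that the discs $nB_\la:=\{z:|z-\la|\le nr\Im\la\}$, $\la\in\Lambda$, have the following properties.
\begin{enumerate}
\item[{\rm(i)}] The discs $4B_\la$ are disjoint and $|\dot M(\la)|\Im\la\asymp h(\la)$. In particular, the zeros are simple and $\omega$ extends continuously to $\C^+$.
\item[{\rm(ii)}] $h\omega\ge1/36$ wherever $\delta\le1/2$. In particular, $\omega\asymp1/h\asymp1/h(\la)$ on $4B_\la$.
\item[{\rm(iii)}] Outside the interiors of the $B_\la$ we have $\delta\ge r/2$, and hence $\omega\le h/|M|^2\le4r^{-2}\omega$ and $h\le2r^{-1}\sqrt{C_0}\,|M|$.
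\item[{\rm(iv)}] $\sum_{\la\in\Lambda}h(\la)v_\la(z)\lesssim h(z)$ on $\C^+$.
\end{enumerate}
\end{lem}
\begin{proof}
By Harnack's inequality and \eqref{e:basic}, $|\dot M(z')|\le6h(z)/y$ for $|z'-z|\le y/2$. So $|M|\le6h\delta$ if $\delta\le1/2$, which gives (ii).

Let $\la\in\Lambda$. After an affine change of variable and multiplication of $M$ and $h$ by a constant, we may assume $\la=i$ and $h(i)=1$. Then $|M|\le3$ and $1/3\le h\le3$ for $|z-i|\le1/2$, so the derivatives of $M$ and $\beta$ have absolute bounds near $i$. Letting $z\to i$ in $h\omega\le C_0$ gives $1\ge|\dot M(i)|=|\nabla\beta(i)|\ge C_0^{-1/2}$. Hence, for some $r$ depending only on $C_0$, the disc $|z-i|\le8r$ contains no other zero of $M$, and $|\nabla\beta|\ge\frac12C_0^{-1/2}$ on it. This proves (i). If $|z-\la|\ge r\Im\la$, then $y\le(1+1/r)|z-\la|$, and (iii) follows.

Finally, $h-h\beta^2$ is non-negative and $-\Delta(h-h\beta^2)=2h|\nabla\beta|^2$. So the Green potential of $h|\nabla\beta|^2$ is $\lesssim h$. By the bound on $\nabla\beta$, the disc $B_\la$ contributes $\gtrsim h(\la)v_\la(z)$ to this potential. This gives (iv).
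\end{proof}

The following criterion is due to Naboko \cite{nab} and Malamud \cite{mal}; see \cite[Theorem 3.1]{kkm} for this formulation.

\begin{thm}\label{t:nm}
A closed densely defined Hilbert space operator $B$ with real spectrum is similar to a self-adjoint operator if and only if
$$
\sup_{\veps>0}\;\veps\int_\R\|(B-t-i\veps)^{-1}f\|^2\,dt\lesssim\|f\|^2
$$
for all $f$, and the same holds for $B^*$.
\end{thm}

\section{Similarity to a normal operator}\label{s:main}
For an open disc $D$ with $\ol D\subset\C^+$ let $\calP_D[\phi]$ be the Poisson integral in $D$ of $\phi|_{\partial D}$. Note that $\calP_D[h]=h$. We consider the Muckenhoupt condition
\begin{equation}\tag{M}
\sup_D\,\sup_{z\in D}\;\calP_D[h](z)\,\calP_D[\omega](z)<\infty
\end{equation}
and the weighted Carleson condition
\begin{equation}\tag{C}
\sup_{z\in\C^+}\;\sum_{\la\in\Lambda}\frac{\Im z\,\Im\la}{|z-\ol\la|^2}\cdot\frac{h(z)}{h(\la)}<\infty .
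\end{equation}

\begin{thm}\label{t:main}
The following statements are equivalent.
\begin{enumerate}
\item[{\rm(a)}] $A$ is similar to a normal operator.
\item[{\rm(b)}] {\rm(C)} holds, and there are a superharmonic function $k$ on $\C^+$ and a constant $C$ with
$$
\frac{h\,\delta^2}{|M|^2}\le k\le\frac Ch\qquad\text{on }\C^+\setminus\Lambda .
$$
\item[{\rm(c)}] {\rm(M)} and {\rm(C)} hold.
\end{enumerate}
\end{thm}

The main work lies in the next proposition, whose proof occupies Section \ref{s:est}. Observe that (M), applied to small discs, gives $h\omega\le C_0$, so Lemma \ref{l:local} is available.

\begin{prop}\label{p:est}
If {\rm(M)} and {\rm(C)} hold, then for all $f\in\calH$
$$
\sup_{\veps>0}\int_\R(\omega|F|^2)(t+i\veps)\,dt+\sum_{\la\in\Lambda}\frac{\Im\la}{h(\la)}\,|F(\la)|^2\lesssim\|f\|^2 .
$$
\end{prop}

\begin{proof}[Proof of Theorem {\rm\ref{t:main}}]
(a)$\Rightarrow$(b). For $z\in\C^+\setminus\Lambda$ we have $\|R(z)\|\lesssim\dist(z,\sigma(A))^{-1}\le(\delta y)^{-1}$. By \eqref{e:res}, $\|R(z)-R_0(z)\|=h/(y|M|)$. Hence $h\omega$ is bounded and Lemma \ref{l:local} applies.

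The functions $\gamma(z):=\psi(z)/M(z)$ are continuous at zero, and their quasi-derivatives all jump by $1$ there. So $\gamma(z)=(A-z_0)R(z)\gamma(z_0)$ for a fixed $z_0\in\C^+\setminus\Lambda$. The spectral theorem for the normal operator similar to $A$ now yields a positive measure $\nu$ on $\R\cup\Lambda\cup\ol\Lambda$ with
\begin{equation}\label{e:nu}
\frac{h(z)}{|M(z)|^2}=y\|\gamma(z)\|^2\asymp\int\frac{y\,d\nu(t)}{|t-z|^2},\qquad z\in\C^+\setminus\Lambda .
\end{equation}
Put $t^*:=\Re t-i|\Im t|$ and $k(z):=\int y\,|t^*-z|^{-2}d\nu(t)$. On the support of $\nu$,
\begin{equation}\label{e:star}
|t-z|\le|t^*-z|\le|t-z|+2y\le3|t-z|/\delta(z).
\end{equation}
Thus $\omega\lesssim k\lesssim h/|M|^2$. By Lemma \ref{l:local}(iii), $k\lesssim1/h$ outside the interiors of the $B_\la$. This extends to the discs $B_\la$, because $k$ and $h$ vary only by bounded factors on each of them. The function $k$ is superharmonic, being an integral of superharmonic functions. A constant multiple of it satisfies the inequalities in (b).

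Multiplying \eqref{e:nu} by $|z-\la|^2$ and letting $z\to\la\in\Lambda$ gives
$$
\nu(\{\la\})\asymp\frac{h(\la)}{|\dot M(\la)|^2\Im\la}\asymp\frac{\Im\la}{h(\la)}.
$$
Hence $\sum_\la v_\la/h(\la)\lesssim k\lesssim1/h$, which is (C).

(b)$\Rightarrow$(c). This follows from $\calP_D[\omega]\le\calP_D[k]\le k\le C/h$, first off $\Lambda$ and then by continuity.

(c)$\Rightarrow$(a). Let $\la\in\Lambda\cup\ol\Lambda$. By \eqref{e:res} and Lemma \ref{l:local}(i), $\la$ is a simple pole of the resolvent, with Riesz projection $E_\la f=F(\la)\psi(\la)/\dot M(\la)$. For $\la\in\Lambda$ we have $\|E_\la f\|^2\asymp|F(\la)|^2\Im\la/h(\la)$. Proposition \ref{p:est}, applied to $f$ and $\ol f$, gives $\sum_\la\|E_\la f\|^2\lesssim\|f\|^2$. Since $E_\la^*=JE_{\ol\la}J$, the adjoints satisfy the same bound. For finitely many $f_\la\in\ran E_\la$, the identity $(\sum f_\la,g)=\sum(f_\la,E_\la^*g)$ then gives $\|\sum f_\la\|^2\lesssim\sum\|f_\la\|^2$.

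It follows that $E:=\sum_\la E_\la$ converges strongly to a projection which commutes with the resolvent and satisfies $E^*=JEJ$. Moreover, $f\mapsto((E_\la f)_\la,(I-E)f)$ is an isomorphism of $\calH$ onto $\big(\bigoplus_\la\ran E_\la\big)\oplus\ker E$. It carries $A$ into the orthogonal sum of a diagonal operator and $A_1:=A|\ker E$. It remains to show that $A_1$ is similar to a self-adjoint operator.

For $f\in\ker E$ the function $F$ vanishes on $\Lambda\cup\ol\Lambda$, so $F/M$ is holomorphic off $\R$. In particular, $A_1$ has real spectrum. We claim that for $z\in\C^+$
\begin{equation}\label{e:mean}
h(z)\Big|\frac FM(z)\Big|^2\lesssim\frac1{y^2}\iint_{|z'-z|\le y/2}\omega|F|^2 .
\end{equation}
If $z$ lies in no $2B_\la$, use the subharmonicity of $|F/M|^2$ on the disc $|z'-z|\le ry/2$. If $z\in2B_\la$, use Cauchy's formula averaged over the circles in $4B_\la\setminus3B_\la$. On both sets $\delta\ge r/3$ and $h\asymp h(z)$, which gives \eqref{e:mean}.

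By \eqref{e:res}, $y\|R(z)f\|^2\le2y\|R_0(z)f\|^2+2h|F/M|^2$. Integrating over a horizontal line and using \eqref{e:mean} and Proposition \ref{p:est}, we obtain the estimate of Theorem \ref{t:nm} for $A_1$. Since $E^*=JEJ$, the Gram operator $\Gamma$ of $[\cdot,\cdot]$ on $\ker E$ is boundedly invertible, and $A_1^*=\Gamma A_1\Gamma^{-1}$. So the estimate also holds for $A_1^*$, and Theorem \ref{t:nm} completes the proof.
\end{proof}

\begin{cor}\label{c:int}
If $A$ is similar to a normal operator, then $\Lambda$ is an interpolating sequence for $H^\infty(\C^+)$.
\end{cor}
\begin{proof}
By (C), Lemma \ref{l:local}(iv) and the Cauchy-Schwarz inequality, $\sum_\la v_\la$ is bounded. This says that the masses $\Im\la$ at the points $\la\in\Lambda$ form a Carleson measure. By Lemma \ref{l:local}(i), $\Lambda$ is separated in the hyperbolic metric. These two properties characterize interpolating sequences \cite[Chapter VII]{g}.
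\end{proof}

\begin{rem}
If $\Lambda=\varnothing$, the function $k$ constructed above is harmonic. So $A$ is similar to a self-adjoint operator exactly when $M$ has no non-real zeros and a harmonic function fits between $h/|M|^2$ and $C/h$. Conditions of the form $|N-c|\lesssim|M|$ with real $c$, shown to be sufficient in \cite{km,kkm}, correspond to taking a multiple of $\Im(-1/(N-c))$ for $k$.
\end{rem}

\section{The weighted estimate}\label{s:est}
In this section we prove Proposition \ref{p:est}. Let $C_0\ge1$ bound the suprema in (M) and (C). All constants below depend only on $C_0$. Take $r$ from Lemma \ref{l:local} and put
$$
\calB:=\bigcup_{\la\in\Lambda}B_\la,\qquad\eta:=\frac r{8\sqrt{C_0}} .
$$

Fix a disc $D$ with $\ol D\subset\C^+$. Let $Z$ be planar Brownian motion, $\E_z$ the expectation for the starting point $z\in D$, and $\zeta$ the exit time from $D$. Unless stated otherwise, stopping times are at most $\zeta$. We write $\phi_\tau:=\phi(Z_\tau)$. We use the strong Markov property and optional stopping, see \cite{ba}. In particular, $\E_z\phi_\tau=\phi(z)$ if $\phi$ is harmonic near a compact set containing the path up to time $\tau$.

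A {\em step} from $z\in D$ ends at time $\zeta$ or, if this is earlier, according to the following rule. The number $\eta_1\in(0,\eta)$ will be fixed after Lemma \ref{l:super}.
\begin{itemize}
\item Type 0: $z\in B_\la$. Stop on the boundary of $2B_\la$.
\item Type 1: $z\notin\calB$ and $|\beta(z)|\ge\eta$. Stop on reaching $\calB$ or the set $|\beta|=\eta_1$.
\item Type 2: $z\notin\calB$ and $|\beta(z)|<\eta$. Stop on reaching $\calB$ or the set $|\beta|=\eta$.
\end{itemize}
By Lemma \ref{l:local}(iii), during a step of type 2 we have
\begin{equation}\label{e:sector}
h\lesssim|M|\qquad\text{and}\qquad|\Im M|\le|M|/4 .
\end{equation}

The first two lemmas show that $\omega$ behaves like a superharmonic function up to a constant.

\begin{lem}\label{l:sector}
Suppose that up to time $\tau$ the path stays in a compact set on which $h\le s|M|$ and $|\Im M|\le|M|/4$. Put $W:=h/|M|^2$. Then $W(z)\le2(1+6s)\,\E_zW_\tau$. If $s\le1/20$, then also $\E_zW_\tau\le2W(z)$.
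\end{lem}
\begin{proof}
Along the path $\Re M$ keeps its sign. Replacing $M$ by $-M$ if necessary, we may write $M=|M|e^{i\vartheta}$ with $\cos\vartheta>0$ and $|\sin\vartheta|\le\min\{1/4,h/|M|\}$. Then $\cos2\vartheta\ge7/8$, $\cos3\vartheta\ge0.7$ and $|\sin3\vartheta|\le3/4$.

Let $G:=N-\Re N(z)=g+ih$, and consider the harmonic functions $U_1:=\Im(G/M^2)$ and $U_2:=\Re(G^2/M^3)$. We have
\begin{align*}
|M|^3\,|U_1-W\cos2\vartheta|&=|M|\,|g\sin2\vartheta|\le2|g|h,\\
|M|^3\,U_2&\ge0.7g^2-1.5|g|h-h^2\ge2|g|h-6h^2 .
\end{align*}
Since $h^2/|M|^3\le sW$, this gives
$$
U_1-U_2\le(1+6s)W\qquad\text{and}\qquad U_1+U_2\ge(7/8-6s)W.
$$
At the point $z$ we have $g=0$, so $W/2\le U_1\le W$ and $U_2\le0$ there. Taking expectations proves both assertions.
\end{proof}

\begin{lem}\label{l:super}
There is $C_1\ge1$ such that $\E_z\omega_\tau\le C_1\omega(z)$ for all $z\in D$ and all stopping times $\tau$.
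\end{lem}
\begin{proof}
The function
$$
k:=\calP_D[\omega]+\sum_{\la\in\Lambda}v_\la/h(\la)
$$
is continuous on $\ol D$ and superharmonic in $D$. By (M) and (C), $k\le2C_0/h$. We first show that $\omega\lesssim k$.

This is clear on $\partial D$, and on $\calB\cap\ol D$ it follows from Lemma \ref{l:local}(ii). On $D\setminus\calB$ the function $|\Im(1/M)|=|\beta|h/|M|^2$ is subharmonic and comparable to $|\beta|\omega$. The maximum principle gives $|\beta|\omega\lesssim k$ there, which proves the claim where $|\beta|\ge\eta$. From any remaining point $z$, a step of type 2 ends, at a time $\sigma$, at a point where the claim is already known. By \eqref{e:sector} and Lemma \ref{l:sector},
$$
k(z)\ge\E_zk_\sigma\gtrsim\E_z\omega_\sigma\gtrsim\omega(z).
$$

Now let $\tau'$ be the minimum of $\zeta$ and the first time at which $h\omega\ge1/1600$. On $\{\tau'<\tau\}$ we have $k_{\tau'}\lesssim1/h_{\tau'}\lesssim\omega_{\tau'}$. Hence
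$$
\E_z\omega_\tau\lesssim\E_z[\omega_\tau;\tau\le\tau']+\E_z[k_{\tau'};\tau'<\tau]\lesssim\E_z\omega_{\tau\wedge\tau'} .
$$
If $(h\omega)(z)\ge1/1600$, then $\tau'=0$ and we are done. Otherwise $h\omega\le1/1600$ up to time $\tau'$. By Lemma \ref{l:local}(ii) this forces $\delta>1/2$, and so $|\Im M|\le h\le|M|/20$. Lemma \ref{l:sector} then gives $\E_z\omega_{\tau\wedge\tau'}\le2W(z)\le8\omega(z)$.
\end{proof}

We fix $\eta_1:=\eta r^2/(8C_1)$. Let $\tau_0:=0$, and let $\tau_{j+1}$ be the end of the step which begins at time $\tau_j$, with $\tau_{j+1}:=\zeta$ if $\tau_j=\zeta$.

Almost surely $\tau_j=\zeta$ for large $j$. Indeed, among any three consecutive steps ending before $\zeta$, one is of type 0 or changes $|\beta|$ by at least $\eta-\eta_1$. Such a step covers a distance bounded below in terms of $D$, and the path is uniformly continuous on $[0,\zeta]$. Note also that the first visit to a disc $B_\la$, if it occurs before $\zeta$, occurs at one of the times $\tau_j$.

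\begin{lem}\label{l:count}
For $\phi=h$ and for $\phi=\omega$,
$$
\sum_{j\ge0}\E_z[\phi_{\tau_j};\tau_j<\zeta]\lesssim\phi(z).
$$
\end{lem}
\begin{proof}
Split the sum as $\Sigma_0+\Sigma_1+\Sigma_2$ according to the type of the step beginning at $\tau_j$.

The probability of reaching $B_\la$ before $\R$ is $\lesssim v_\la(z)$, because $v_\la$ is positive, superharmonic and $\gtrsim1$ on $B_\la$. From the boundary of $2B_\la$, the probability of reaching $\R$ before $B_\la$ is bounded below, by scale invariance. So the expected number of steps beginning in $B_\la$ is $\lesssim v_\la(z)$.

For $\phi=h$, Lemma \ref{l:local}(iv) now gives $\Sigma_0\lesssim h(z)$. For $\phi=\omega$, Lemma \ref{l:local}(ii) and (C) give $\Sigma_0\lesssim1/h(z)$, which is $\lesssim\omega(z)$ if $z\in\calB$. For other $z$ we apply this at the first visit to $\calB$ and use Lemma \ref{l:super}. Thus $\Sigma_0\lesssim\phi(z)$ in both cases.

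Next consider a step of type 1 from a point $z'$, ending at time $\tau$. Let $\Omega$ be the event that it ends in $\calB\cup\partial D$. Off $\Omega$ we have $|\beta_\tau|=\eta_1$. Along the step $\Im M$ and $\Im(1/M)$ are harmonic and keep their signs. By Lemmas \ref{l:local}(iii) and \ref{l:super},
\begin{align*}
\eta\,h(z')&\le\E_{z'}|\Im M|_\tau\le\eta_1h(z')+\E_{z'}[h_\tau;\Omega],\\
\eta\,\omega(z')&\le\E_{z'}|\Im(1/M)|_\tau\le4r^{-2}\big(\eta_1C_1\omega(z')+\E_{z'}[\omega_\tau;\Omega]\big).
\end{align*}
By the choice of $\eta_1$, both lines give $\phi(z')\lesssim\E_{z'}[\phi_\tau;\Omega]$. On $\Omega$ the step is either the last one or is followed by a step of type 0. Summing over the steps of type 1, we get $\Sigma_1\lesssim\E_z\phi_\zeta+\Sigma_0\lesssim\phi(z)$.

Finally, a step of type 2 is either the first one or is preceded by a step of type 0 or 1. Since $\E_{z'}\phi_\tau\le C_1\phi(z')$ for every step, $\Sigma_2\le\phi(z)+C_1(\Sigma_0+\Sigma_1)$.
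\end{proof}

\begin{lem}\label{l:step}
Let $F$ be holomorphic in $\C^+$, and let $\tau$ be the end of the step from $z$. Write $G:=F-\Re F(z)=g+ib$. Then $\E_z(\omega g^2)_\tau\lesssim\E_z(b^2/h)_\tau$.
\end{lem}
\begin{proof}
Type 0. The harmonic function $\Re G^2=g^2-b^2$ is non-positive at $z$. So $\E_zg_\tau^2\le\E_zb_\tau^2$, and Lemma \ref{l:local}(ii) applies.

Type 1. Replacing $M$ by $-M$ if necessary, we have $M=\xi+iv$ with $v\ge\eta_1h$ along the step. A direct calculation gives
$$
\frac{b^2}v-\Im\frac{G^2}M=\frac{(gv-b\xi)^2}{v|M|^2},\qquad\text{whence}\qquad\frac{vg^2}{|M|^2}\le\frac{4b^2}v-2\Im\frac{G^2}M .
$$
At $z$ we have $\Im(G^2/M)=b^2v/|M|^2\ge0$. Taking expectations and using $\omega\le v/(\eta_1|M|^2)$, we obtain the assertion with the constant $4\eta_1^{-2}$.

Type 2. We may assume $\Re M>0$. By \eqref{e:sector},
$$
|M|\Re(G^2/M)\ge0.9g^2-0.5|gb|-b^2\ge g^2/2-2b^2,
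$$
and $\Re(G^2/M)\le0$ at $z$. So $\E_z(g^2/|M|)_\tau\le4\E_z(b^2/|M|)_\tau$. Along the step $\omega\lesssim1/|M|\lesssim1/h$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{p:est}}]
We may assume that $f$ is real-valued. Put $S:=(\Im F)^2/h$, and let $\chi_j$ be the indicator of $\{\tau_{j-1}<\zeta\}$, $j\ge1$. The proof has three parts.

{\bf 1.} We show that
\begin{equation}\label{e:S}
\sum_{j\ge1}\E_z[\chi_jS_{\tau_j}]\lesssim\E_zS_\zeta\le\|f\|^2/y .
\end{equation}
The last inequality holds since $S$ has the harmonic majorant in \eqref{e:F}.

Let $\E^h$ be the expectation with density $h_\zeta/h(z)$ with respect to $\E_z$. Under $\E^h$, the sequence $u_j:=(\Im F/h)_{\tau_j}$ is a bounded martingale. Let $n_i$ be the number of $j\ge i$ with $\tau_j<\zeta$. By Lemma \ref{l:count}, the conditional $\E^h$-expectation of $n_i$ at time $\tau_i$ is $\lesssim1$. With $u_j^*:=\max_{i\le j}u_i^2$ and $u^*_{-1}:=0$, Doob's inequality gives
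$$
\sum_{j\ge0}\E^h[u_j^2;\tau_j<\zeta]\le\sum_{i\ge0}\E^h\big[(u_i^*-u_{i-1}^*)n_i\big]\lesssim\E^h\sup_ju_j^2\le4\,\E^h(\Im F/h)_\zeta^2 .
$$
Multiply by $h(z)$ and add $\E_zS_\zeta$ for the last step. This proves \eqref{e:S}.

{\bf 2.} We show that
\begin{equation}\label{e:key}
\sum_{j\ge1}\E_z\big[\chi_j(\omega|F|^2)_{\tau_j}\big]\lesssim\|f\|^2/y .
\end{equation}
Since $\omega(\Im F)^2\le C_0S$, only $\Re F$ has to be considered. Put $X_0:=\Re F(z)$ and, for $i\ge1$,
$$
X_i:=(\Re F)_{\tau_i}-(\Re F)_{\tau_{i-1}}.
$$
Let $x_i^2:=\E_z[\omega_{\tau_i}X_i^2]$. By \eqref{e:F}, $x_0^2\lesssim\|f\|^2/y$. By Lemma \ref{l:step}, $x_i^2\lesssim\E_z[\chi_iS_{\tau_i}]$ for $i\ge1$. So \eqref{e:S} gives $\sum_ix_i^2\lesssim\|f\|^2/y$.

Let $a_j:=\E_z[\omega_{\tau_j};\tau_j<\zeta]$ and $b_j:=\sum_{i\ge j}a_i$. Lemma \ref{l:count}, applied at time $\tau_j$, gives $b_j\lesssim a_j=b_j-b_{j+1}$. Hence $b_j$ decreases geometrically. Together with Lemma \ref{l:super}, this yields $\theta\in(0,1)$ such that $\E_z[\chi_j\omega_{\tau_j}]\lesssim\theta^{2j}\omega(z)$ for all $z\in D$ and $j\ge1$. The strong Markov property at $\tau_i$ then gives
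$$
\E_z[\chi_j\omega_{\tau_j}X_i^2]\lesssim\theta^{2(j-i)}x_i^2,\qquad0\le i\le j .
$$
As $(\Re F)_{\tau_j}=X_0+\dots+X_j$, Minkowski's inequality implies
$$
\E_z\big[\chi_j(\omega(\Re F)^2)_{\tau_j}\big]^{1/2}\lesssim\sum_{i\le j}\theta^{j-i}x_i .
$$
Young's inequality for convolutions of sequences now proves \eqref{e:key}.

{\bf 3.} Take $z=iY$. Keeping only the last step in \eqref{e:key}, we get $\E_z(\omega|F|^2)_\zeta\lesssim\|f\|^2/Y$. Let $D$ increase to the halfplane above the line $\R+i\veps$. By Fatou's lemma,
$$
\int_\R\frac{Y(Y-\veps)}{t^2+(Y-\veps)^2}\,(\omega|F|^2)(t+i\veps)\,dt\lesssim\|f\|^2 .
$$
Letting $Y\to\infty$ gives the bound for the integrals in Proposition \ref{p:est}.

Now fix a finite set $\Lambda'\subset\Lambda$, and take $Y$ so large that $iY\notin2B_\la$ for $\la\in\Lambda'$. Keep in \eqref{e:key} only the first visits to the discs $B_\la$, and let $D$ increase to $\C^+$. By Lemma \ref{l:local}(ii),
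$$
\sum_{\la\in\Lambda'}\Phi_\la(iY)/h(\la)\lesssim\|f\|^2/Y .
$$
Here $\Phi_\la$ is the bounded harmonic function in $\C^+\setminus B_\la$ with boundary values $|F|^2$ on $\partial B_\la$ and $0$ on $\R$.

On the boundary of $2B_\la$, the function $\Phi_\la$ is at least a constant times the mean of $|F|^2$ over $\partial B_\la$. This mean is at least $|F(\la)|^2$. Comparison with the Green function gives $\Phi_\la\gtrsim|F(\la)|^2v_\la$ outside $2B_\la$. Since $Yv_\la(iY)\to\Im\la$ as $Y\to\infty$, the bound for the sum follows.
\end{proof}

\section{Non-real spectrum and resolvent growth}\label{s:ex}
In this section $w(x)=\sgn x$ and $p=1$ on $\R$. We call a real potential $q$ {\em admissible} if it is continuous on $\R$ apart from a possible jump at zero, and if $-d^2/dx^2+q$ is limit point at $\pm\infty$ and bounded from below.

\begin{thm}\label{t:ex}
\begin{enumerate}
\item[{\rm(i)}] Let $\Lambda_0\subset\C^+$ be bounded. There is an admissible $q$ such that $A$ is similar to a normal operator and $\sigma(A)\cap\C^+=\Lambda_0$ if and only if $\Lambda_0$ is an interpolating sequence.
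\item[{\rm(ii)}] There is an admissible $q$ such that $\sigma(A)\subset\R$ and $\|R(z)\|\lesssim|\Im z|^{-1}$, but $A$ is not similar to a normal operator.
\end{enumerate}
\end{thm}

Part (ii) shows that Kostenko's equivalence \cite{ko} does not extend to general potentials. For abstract rank one perturbations of unitary operators, the insufficiency of linear resolvent growth was found by Nikolski and Treil \cite{nt}. Our example rests on the gap between the invariant $A_\infty$ condition and the $A_2$ condition, cf.\ \cite{tvz}.

We need a special case of the Gelfand-Levitan theorem \cite[Section 2.3]{mar}. Let $d\sigma_0=dt/(\pi\sqrt t)$ on $(0,\infty)$. Let $\sigma$ be a positive measure whose support is bounded from below and contains an interval, and assume that $\sigma-\sigma_0$ is finite. If
$$
\varphi(x):=\int\cos(x\sqrt t)\,d(\sigma-\sigma_0)(t)
$$
belongs to $C^1[0,\infty)$ and $\varphi(0)=0$, then $\sigma$ is a spectral measure of the Neumann problem on $[0,\infty)$ for some continuous potential. By Parseval's equality the minimal operator is then bounded from below. So it is limit point at infinity \cite{ha}, and $\int(t-z)^{-1}d\sigma(t)$ is its Neumann Weyl function.

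Below, $\calP$ denotes the Poisson integral in $\C^+$, and $\sqrt z$ lies in the first quadrant.

\begin{lem}\label{l:real}
Let $\Theta\in H^\infty(\C^+)$ extend holomorphically to a neighborhood of $\infty$, with $\Theta(\infty)=1$. Then there is an admissible $q$ for which $M(z)=(i-1)\sqrt z\,\Theta(z)$ and $h\asymp\calP[|M|]$.
\end{lem}
\begin{proof}
Define $M$ by this formula. Near $\infty$ we can write $M=\sqrt z\,(ia_+-a_-)$, where $a_\pm$ are holomorphic at $\infty$, real on $\R$, and $a_\pm(\infty)=1$. Choose $L$ so large that this holds, with $|a_\pm-1|\le1/2$, for $|z|\ge L$. On $\R$ put
$$
h_\pm:=\max\{\pm\Im M,0\}+|M|\,\mathbf 1_{[-L,L]} .
$$
Then $h_++h_-\asymp|M|$ and $h_+-h_-=\Im M$. Since $|M|\lesssim\Re(-iz)^{1/2}$, the function $\Im M$ is the Poisson integral of its boundary values. So there are Nevanlinna functions $m_\pm$ with $\Im m_\pm=\calP[h_\pm]$ and $m_+-m_-=M$.

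The function $b:=m_+-i\sqrt z\,a_+=m_--\sqrt z\,a_-$ has real boundary values for $|t|>L$, and $|\Im b|\lesssim|z|^{1/2}$. By reflection it is holomorphic at $\infty$. Subtracting a real constant from both $m_\pm$, we may assume $b(\infty)=0$. Then each of the Nevanlinna functions $m_+(z)$ and $-\ol{m_-(-\ol z)}$ has the form
$$
m=i\sqrt z\,a+b_0
$$
near $\infty$, where $a$ and $b_0$ are holomorphic at $\infty$, real on $\R$, $a(\infty)=1$ and $b_0(\infty)=0$.

For such $m$ we have $-1/m=iz^{-1/2}\tilde a+\tilde b$. Here $\tilde a$ and $\tilde b$ are of the same kind, $\tilde a(\infty)=1$ and $\tilde b=O(z^{-2})$. Thus $-1/m=\int(t-z)^{-1}d\sigma(t)$, where $\sigma$ vanishes near $-\infty$ and has the density $\tilde a(t)/(\pi\sqrt t)$ near $+\infty$. The measure $\sigma-\sigma_0$ is finite. Its total mass $\varphi(0)$ is zero, because $-1/m-iz^{-1/2}=O(|z|^{-3/2})$. Up to an entire function,
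$$
\varphi(x)=\frac2\pi\int_{s_0}^\infty\big(\tilde a(s^2)-1\big)\cos(sx)\,ds,\qquad\tilde a(s^2)-1=cs^{-2}+O(s^{-4}).
$$
The integral of $s^{-2}\cos(sx)$ over $(s_0,\infty)$ equals $-\pi x/2$ plus an entire function for $x\ge0$. So $\varphi\in C^1[0,\infty)$, and the Gelfand-Levitan theorem applies.

We obtain two potentials on $[0,\infty)$. Use the first for $q(x)$ and the second for $q(-x)$, $x>0$. Then $q$ is admissible, and the Weyl functions of $A$ are $m_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t:ex}}]
(i) Necessity is Corollary \ref{c:int}. Let $\Lambda_0$ be interpolating, and apply Lemma \ref{l:real} to the Blaschke product $\Theta(z)=\prod_{\la\in\Lambda_0}(z-\la)/(z-\ol\la)$. Then $\Lambda=\Lambda_0$ and $h\asymp\calP[|t|^{1/2}]\asymp|z|^{1/2}$.

An interpolating Blaschke product satisfies $|\Theta(z)|\gtrsim\inf_\la|z-\la|/|z-\ol\la|$, see \cite[Chapter X]{g}. By \eqref{e:star}, this gives $|\Theta|\gtrsim\delta$, and so $\omega\lesssim|z|^{-1/2}$. Hence a multiple of $\Re(-iz)^{-1/2}$ serves as $k$ in Theorem \ref{t:main}(b). Carleson's embedding theorem, applied to the $H^2$ function $\la\mapsto\la^{-1/4}(\la-\ol z)^{-1}$, gives
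$$
\sum_{\la\in\Lambda}v_\la(z)|\la|^{-1/2}\lesssim\calP[|t|^{-1/2}](z)\asymp|z|^{-1/2}.
$$
This is (C), so $A$ is similar to a normal operator.

(ii) Let $K\subset[1,2]$ be the translated middle-thirds Cantor set. Put $\varrho(z):=\min\{1,\dist(z,K)\}$ and $d(z):=\dist(z,K\cup\{0\})$, so that $d(z)\asymp|z|\varrho(z)$. We apply Lemma \ref{l:real} to the outer function
$$
\Theta(z):=\exp\Big(\frac1{2\pi i}\int_\R\frac{\log\varrho(t)}{t-z}\,dt\Big),\qquad\log|\Theta|=\tfrac12\calP[\log\varrho].
$$

Let $\kappa:=1-\log2/\log3$. For $s\le1/2$, the set $K_s:=\{t:\varrho(t)<s\}$ meets every interval $I$ with $|I|\ge s$ in measure $\lesssim|I|(s/|I|)^\kappa$. If $s\le\varrho(z)/2$, then $K_s$ has distance at least $\varrho(z)/2$ from $z$. The Poisson kernel is at most $1/|t-z|$. Summing over the dyadic annuli about $z$, we see that $K_s$ has harmonic measure $\lesssim(s/\varrho(z))^\kappa$ at $z$. Integration with respect to $ds/s$ gives $\calP[\log\varrho](z)\ge\log\varrho(z)-C$. Hence $|M|\gtrsim d^{1/2}$ in $\C^+$.

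On the other hand, $|M|\asymp d^{1/2}$ on $\R$, and $d(t)\le d(z)+|t-z|$. Therefore
$$
h(z)\lesssim d(z)^{1/2}+y^{1/2}\lesssim d(z)^{1/2}\lesssim|M(z)| .
$$
By Lemma \ref{l:res}, the spectrum of $A$ is real and $\|R(z)\|\lesssim|\Im z|^{-1}$.

The boundary values of $\omega=h/|M|^2$ are comparable to $d^{-1/2}$. This function is not integrable over $[1,2]$, since the gaps of $K$ of length $3^{-n}$ contribute $\asymp2^n3^{-n/2}$. If $\omega$ had a superharmonic majorant $k\le C/h$, the integrals $\int_1^2\omega(t+i\veps)\,dt\lesssim k(i+i\veps)$ would stay bounded as $\veps\to0$. This contradicts Fatou's lemma. By Theorem \ref{t:main}, $A$ is not similar to a normal operator.
\end{proof}

\end{document}
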